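\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{main}{Main Theorem}
\newtheorem*{thmone}{Theorem 1}
\newtheorem*{thmtwo}{Theorem 2}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem*{example}{Example}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Elastic strips of every knot type and twist}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which closed bands in space can be in equilibrium for Sadowsky's bending energy: up to isotopy, all of them. Every knot type with every number of half twists is realized by an embedded, piecewise analytic elastic strip, whose centerline can be taken uniformly close to any given representative of the knot. For the corrected Sadowsky functional the same holds with strips that are written down explicitly in Jacobi functions. They correspond to equilateral plane polygons and come in families of arbitrarily large dimension. We also find all force--free M\"obius strips for both functionals.
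\end{abstract}

\section{Introduction}

In his work on the M\"obius band, Sadowsky \cite{Sa} assigned to an infinitely narrow inextensible strip the energy
\begin{equation}\label{S}
S=\int_0^L Q(\kappa,\tau)\,ds,\qquad Q=\kappa^2(1+\lambda^2)^2,\qquad \lambda=\frac{\tau}{\kappa},
\end{equation}
where $\kappa$ and $\tau$ are the curvature and torsion of the centerline. Critical points of $S$ at fixed length are called elastic strips. He argued that an elastic M\"obius strip has a singular point at which the rulings meet the centerline at $45^\circ$. At such a \emph{switching point} the signed curvature jumps from $\kappa$ to $-\kappa$, the torsion is continuous and $|\lambda|=1$; see also \cite{NA}. Freddi, Hornung, Mora and Paroni \cite{F1,F2} later showed that the $\Gamma$-limit of the bending energy of narrow strips is the corrected functional
\begin{equation}\label{Sbar}
\bar S=\int_0^L\bar Q(\kappa,\tau)\,ds,\qquad
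\bar Q=\begin{cases}Q&\text{if }|\tau|<|\kappa|,\\ 4\tau^2&\text{if }|\tau|\ge|\kappa|.\end{cases}
\end{equation}

Few closed elastic strips are known. Looking for an explicit elastic M\"obius strip, Chubelaschwili and Pinkall \cite{CP} derived the conservation laws of $S$ and found two integrable classes of solutions. Their closed examples are force--free and two--sided, and they lie on spheres \cite{SH3}, so none of them is knotted. Starostin and van der Heijden \cite{SH1,SH2} computed M\"obius strips of finite width numerically, as well as symmetric strips with other linking numbers. The results of \cite{F2} give a M\"obius strip minimizing $\bar S$, but neither its shape nor its isotopy class. Developable M\"obius bands exist in every isotopy class \cite{CK}, so developability is no obstruction. The equilibrium equations, however, are very restrictive in the classical case of round wires: a knotted closed elastic curve is a torus knot (Langer and Singer \cite{LS}), and so is a knotted closed Kirchhoff rod (Ivey and Singer \cite{IS}).

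We show that for strips the equilibrium equations impose no topological restriction at all. By a \emph{band} we mean an embedded closed $C^1$ curve $c$ in $\R^3$ with a continuous field $\nu$ of lines transversal to it. Its isotopy class is given by the knot type of $c$ and the number of half twists of $\nu$. No contact forces act in what follows.

\begin{main}
Let $(c,\nu)$ be a band and $\eta>0$. There are infinitely many pairwise non-similar closed elastic strips, with bounded $S\cdot L$, which are embedded and isotopic to $(c,\nu)$ and whose centerlines, suitably parametrized, are uniformly $\eta$-close to $c$. Each of them is real analytic except at finitely many switching points.
\end{main}

We know of no published existence proof even for a single M\"obius strip critical for $S$. The strips of the Main Theorem are perturbations of explicit critical points of $\bar S$. These consist of straight twisted segments and congruent or mirrored copies of one spherical arc. They are encoded by equilateral polygons in the plane, and we call them polygonal strips.

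\begin{thmone}
Let $(c,\nu)$ be a band and $\eta>0$. Up to a similarity, there is an embedded polygonal strip isotopic to $(c,\nu)$ whose centerline is uniformly $\eta$-close to $c$. It is a force--free critical point of $\bar S$. It can be chosen nondegenerate and inside a family of such critical points, all of the same length and energy, of arbitrarily large dimension modulo Euclidean motions.
\end{thmone}

For M\"obius strips this construction exhausts the force--free case, and for $S$ a force cannot be avoided.

\begin{thmtwo}
Every force--free M\"obius strip critical for $\bar S$ is similar to a polygonal strip. No force--free M\"obius strip is critical for $S$.
\end{thmtwo}

The spherical arc is the force--free strip of \cite{CP} whose tangent becomes parallel to the torque; this borderline case was noticed in \cite{SH3}. Our starting point is that it reaches the straight twisted state after finite length, so that segments of any length can be inserted. The flat--core $p$-elastic curves of Watanabe \cite{Wa} arise in a similar way. To pass from $\bar S$ to $S$ we replace each segment by a chain of many short arcs joined at switching points, reminiscent of the buckling patterns computed in \cite{KSH}, and close the resulting gap with a small force.

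Our results concern equilibria of infinitely narrow strips. We make no claim about their stability, and we do not determine the M\"obius strip of least energy.

\section{Closed elastic strips}

A \emph{strip} is a curve $\gamma\colon[0,L]\to\R^3$ with a Lipschitz, positively oriented orthonormal frame $(T,N,B)$ such that
\begin{equation}\label{frenet}
\gamma'=vT,\qquad T'=v\kappa N,\qquad N'=-v\kappa T+v\tau B,\qquad B'=-v\tau N,
\end{equation}
where $v,\kappa,\tau\in L^\infty$ and $v\ge\mathrm{const}>0$. The curvature has a sign, and $N$ is the normal of the strip. Replacing $(N,B,\kappa)$ by $(-N,-B,-\kappa)$ gives the same geometric strip. Unless stated otherwise, $v=1$.

A strip is \emph{closed} if $\gamma(L)=\gamma(0)$, $T(L)=T(0)$ and $N(L)=\pm N(0)$. In the case of the minus sign it is a \emph{M\"obius strip}. An embedded closed strip defines the band $(\gamma,\R B)$, which is isotopic to $(\gamma,\R N)$. A \emph{variation} of a closed strip is a family of closed strips for which $(v,\kappa,\tau)$ is a $C^1$ curve in $(L^\infty)^3$. Since $v$ may vary, jumps of $\kappa$ are free to slide along the strip. The functional $\bar S$ is $C^1$ on all strips, and $S$ is smooth on the open set of strips with $|\kappa|\ge\mathrm{const}>0$.

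\begin{definition}
A closed strip with $|\kappa|\ge\mathrm{const}>0$ is \emph{elastic}, or critical for $S$, if for some $\mu\in\R$ the functional $S-\mu\cdot\mathrm{length}$ is stationary under all variations. Closed strips critical for $\bar S$ are defined in the same way, without the condition on $\kappa$.
\end{definition}

\begin{remark}\label{scal}
Both notions are invariant under similarities. Varying by dilations gives $S=-\mu L$, respectively $\bar S=-\mu L$, so $\mu<0$. From now on we scale so that $\mu=-1$. The energy of a critical strip then equals its length.
\end{remark}

\section{Conservation laws}

For constant vectors $b_0,b_1\in\R^3$, the force and the torque, we write
\[
b_0=a_1T+a_2N+a_3B,\qquad J:=b_1+\gamma\times b_0=s_1T+s_2N+s_3B .
\]
Along any strip, $b_0'=0$ and $J'=T\times b_0$ give
\begin{equation}\label{bal}
a_1'=\kappa a_2,\qquad s_1'=\kappa s_2,\qquad s_2'=-\kappa s_1+\tau s_3-a_3,\qquad s_3'=-\tau s_2+a_2 .
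\end{equation}
The next lemma contains the conservation laws of \cite{CP} in a form that allows jumps; compare \cite{F2,NA}.

\begin{lemma}\label{cons}
A closed strip with $|\kappa|\ge\mathrm{const}>0$ is elastic with $\mu=-1$ iff there are $b_0,b_1$ such that almost everywhere
\begin{equation}\label{EL}
a_1=\tfrac12(Q-1),\qquad s_1=\tfrac12Q_\tau,\qquad s_3=\tfrac12Q_\kappa .
\end{equation}
The same equations with $\bar Q$ characterize the closed strips critical for $\bar S$.
\end{lemma}

\begin{proof}
We may keep the initial point and frame fixed. Let $\xi=\dot\gamma$ be the variation of the curve and $\Omega$ the infinitesimal rotation of the frame. By \eqref{frenet}, $\xi'=\dot vT+\Omega\times T$ and $\Omega'=(v\tau)^\cdot\,T+(v\kappa)^\cdot B$. Hence for all $b_0,b_1$
\begin{equation}\label{end}
\ip{J(L)}{\Omega(L)}-\ip{b_0}{\xi(L)}=\int_0^L\big(-a_1\dot v+s_1(v\tau)^\cdot+s_3(v\kappa)^\cdot\big)\,ds .
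\end{equation}
Since $Q$ is homogeneous of degree two, the first variation of $\frac12\int(Q+1)v$ is
\[
\tfrac12\int_0^L\big(-(Q-1)\dot v+Q_\tau(v\tau)^\cdot+Q_\kappa(v\kappa)^\cdot\big)\,ds .
\]
A variation through closed strips has $\xi(L)=\Omega(L)=0$, so \eqref{EL} implies criticality.

Every linear form in $(\xi(L),\Omega(L))$ occurs on the left of \eqref{end}. The converse therefore follows from the Lagrange multiplier rule, once we know that $a_1=s_1=s_3=0$ forces $b_0=b_1=0$. In that case $\kappa s_2=0$ by \eqref{bal}. So $J$ vanishes almost everywhere on $\{\kappa\ne0\}$, a set of positive measure, and so does $J'=T\times b_0$. With $a_1=0$ this gives $b_0=0$, and then $b_1=J=0$. The proof for $\bar Q$ is identical.
\end{proof}

A critical strip is \emph{force--free} if $b_0=0$. With $h=\kappa(1+\lambda^2)$, equations \eqref{EL} read
\begin{equation}\label{ELh}
a_1=\tfrac12(h^2-1),\qquad s_1=2\lambda h,\qquad s_3=(1-\lambda^2)h .
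\end{equation}
For $\bar S$ they are the same where $|\tau|<|\kappa|$, and elsewhere they read
\begin{equation}\label{ELtw}
a_1=\tfrac12(4\tau^2-1),\qquad s_1=4\tau,\qquad s_3=0 .
\end{equation}

We turn \eqref{ELh} into an initial value problem. Given $b_0,b_1$ with $|b_0|<\frac12$ and a sign $\varepsilon=\pm1$, put
\begin{equation}\label{sys}
\rho=\sqrt{1+2a_1},\quad y=\frac{s_1}2,\quad\lambda=\frac{\varepsilon y}{\rho},\quad\kappa=\frac{\varepsilon\rho}{1+\lambda^2},\quad\tau=\frac{y}{1+\lambda^2}.
\end{equation}
Then \eqref{frenet} with $v=1$ is an analytic differential equation for $(\gamma,T,N,B)$. Its solutions are the strips with $\operatorname{sign}\kappa=\varepsilon$ which satisfy the first two equations of \eqref{ELh}. We set
\[
u=\frac{y^2-\rho^2}{\rho}=\rho(\lambda^2-1),\qquad p=\varepsilon s_2,\qquad D=|J|^2-4\rho^2 .
\]
The third equation of \eqref{ELh} is $s_3=-\varepsilon u$.

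\begin{lemma}\label{ode}
If a solution of \eqref{frenet}, \eqref{sys} satisfies $s_3=-\varepsilon u$ at one point, then it satisfies \eqref{ELh} everywhere. This remains true if $\varepsilon$ is reversed at finitely many zeros of $u$, which then become switching points. Where $\varepsilon$ is constant,
\begin{equation}\label{yup}
y'=\tfrac12|\kappa|\,p,\qquad u'=\tau p-\varepsilon a_2,\qquad p'=-\rho y-\varepsilon a_3,
\end{equation}
and
\begin{equation}\label{D}
D-p^2=u\,(4\rho+u),\qquad\text{with } 4\rho+u>0 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{bal}, $y'=\kappa s_2/2$ and $\rho'=\kappa a_2/\rho$. Thus
\[
u'=\frac{y\kappa s_2}{\rho}-(1+\lambda^2)\frac{\kappa a_2}{\rho}=\varepsilon(\tau s_2-a_2)=-\varepsilon s_3',
\]
so $s_3+\varepsilon u$ is constant. At a zero of $u$ the condition $s_3=-\varepsilon u$ does not involve $\varepsilon$, and $|\lambda|=1$. Next, $p'=-2|\kappa|y-\tau u-\varepsilon a_3=-\tau(2\rho+u)-\varepsilon a_3$, and $2\rho+u=\rho(1+\lambda^2)$. Finally $|J|^2=4y^2+p^2+u^2$ and $y^2=\rho^2+\rho u$ give \eqref{D}.
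\end{proof}

\section{Polygonal strips}

We identify $\R^3$ with $\C\times\R$ and denote the vertical unit vector by $e_3$. The Jacobi functions $\sn,\cn,\dn$ and the complete elliptic integrals $K=1.6857\ldots$ and $E=1.4674\ldots$ have modulus $\frac12$, so that $\dn^2=1-\frac14\sn^2$. Note that the angle $K/2$ is less than $49^\circ$.

\begin{definition}
For $\sigma=\pm1$ and $\psi\in\R$, a \emph{turn} with data $(\sigma,\psi)$ is a translate of the curve
\begin{equation}\label{turn}
\gamma(t)=\Big(e^{i(\psi+t/2)}\,(i\sn t-2\cn t\dn t),\ 2\sigma\sn t\dn t\Big),\qquad0\le t\le2K,
\end{equation}
with $N=\pm\tilde N$, where $\tilde N$ is the principal normal. A \emph{segment} with data $(\sigma,\theta)$ is a straight strip of length $2\theta\ge 0$ with $T=\sigma e_3$ and $\tau=\sigma/2$.
\end{definition}

\begin{lemma}\label{pieces}
Turns satisfy \eqref{ELh} and segments satisfy \eqref{ELtw}, both with $b_0=0$ and $b_1=2e_3$. In the interior of a turn $|\lambda|<1$. Along a turn the pair $(T,\tilde N)$ goes from $(\sigma e_3,e^{i\psi})$ to $(-\sigma e_3,-e^{i(\psi+K)})$, and the end points differ by the horizontal vector $d\,e^{i(\psi+K/2)}$, where $d=4\cos(K/2)$. Along a segment $N$ rotates about $e_3$ by the angle $\theta$.
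\end{lemma}

\begin{proof}
Differentiating \eqref{turn} we find $v=1+\cn^2t$ and
\begin{equation}\label{TN}
\begin{split}
T&=\big(e^{i(\psi+t/2)}\sn t,\ \sigma\cn t\big),\\
\frac{dT}{dt}&=\big(e^{i(\psi+t/2)}(\cn t\dn t+\tfrac i2\sn t),\ -\sigma\sn t\dn t\big).
\end{split}
\end{equation}
The second vector has length one. So it equals $\tilde N$, and $v\kappa=1$ for $N=\tilde N$. Then $\ip B{e_3}=\frac12\sn^2t$, and the vertical component of $dN/dt=-T+\lambda B$ gives $\lambda=\sigma\cn t$. Hence $h=1$, $\ip{2e_3}T=2\lambda$ and $\ip{2e_3}B=1-\lambda^2$, which is \eqref{ELh}. These equations persist when the signs of $N,B,\kappa$ are reversed. The end values are read off from \eqref{turn} and \eqref{TN}. On a segment \eqref{ELtw} is clear, and $N'=\tau B=\frac12e_3\times N$.
\end{proof}

Let $n$ be even and let $x_0,x_1,\dots,x_n=x_0$ be a closed polygon in $\C$ with edges $x_j-x_{j-1}=d\,e^{i\varphi_j}$. Let $\beta_j\equiv\varphi_{j+1}-\varphi_j \pmod{2\pi}$ be its turning angle at $x_j$, indices being cyclic. Put $\sigma_j=(-1)^j$ and $\psi_j=\varphi_j-K/2$. Suppose that $m_1,\dots,m_n$ are integers with
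\begin{equation}\label{theta}
\theta_j:=\beta_j-K+\pi m_j\ge0,\qquad\sum_{j=1}^n\sigma_j(\beta_j+\pi m_j)=0 .
\end{equation}

\begin{definition}
The \emph{polygonal strip} with these data consists, for $j=1,\dots,n$, of a turn with data $(\sigma_{j-1},\psi_j)$ starting above $x_{j-1}$, followed by a segment with data $(\sigma_j,\theta_j)$ above $x_j$. It is \emph{nondegenerate} if all $\theta_j>0$ and the vectors $w_j=(1,x_j,\sigma_j)$ span $\R\times\C\times\R=\R^4$.
\end{definition}

\begin{proposition}\label{poly}
A polygonal strip is a closed force--free critical point of $\bar S$. It is a M\"obius strip iff $\sum m_j$ is odd. A nondegenerate one belongs to a family of polygonal strips of equal length and energy which has dimension $n-4$ modulo Euclidean motions.
\end{proposition}

\begin{proof}
The $j$-th segment carries the final principal normal of the $j$-th turn to
\[
-e^{i(\psi_j+K+\theta_j)}=(-1)^{m_j-1}e^{i\psi_{j+1}} .
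\]
So the signs in $N=\pm\tilde N$ can be chosen to make the frame continuous, and then $N(L)=(-1)^{\sum m_j}N(0)$. The total change in height is $2\sum\sigma_j\theta_j$, which vanishes by \eqref{theta}. Thus the strip is closed, and it is critical by Lemmas \ref{cons} and \ref{pieces}.

Now replace the $\theta_j$ by nearby numbers $\vartheta_j$, keeping the first turn and the continuity of the frame. Changing $\vartheta_j$ rotates the rest of the polygon about $x_j$. With $x_0=0$, the new strip is closed iff
\begin{equation}\label{Psi}
\Psi(\vartheta)=\Big(x_n(\vartheta),\ 2\sum\sigma_j\vartheta_j,\ \sin\sum(\vartheta_j-\theta_j)\Big)
\end{equation}
vanishes. At $\vartheta=\theta$ we have
\begin{equation}\label{dPsi}
d\Psi(\dot\vartheta)=\sum_j\dot\vartheta_j\,(-ix_j,\ 2\sigma_j,\ 1).
\end{equation}
This has rank four if the $w_j$ span $\R^4$, so $\Psi^{-1}(0)$ is a manifold of dimension $n-4$ near $\theta$. On it $\sum\vartheta_j$ is constant, and therefore so are length and energy. Congruent strips have the same segment lengths up to order.
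\end{proof}

\begin{example}
Take the rhombus with $(\beta_j)=(\frac{3\pi}4,\frac\pi4,\frac{3\pi}4,\frac\pi4)$ and $(m_j)=(1,1,0,1)$. Then \eqref{theta} holds. Each turn projects to a graph over its edge lying outside the rhombus. We obtain an explicit embedded M\"obius strip critical for $\bar S$. A turn has length $8E-4K$, so $\bar S=L=32E-24K+10\pi$.
\end{example}

\begin{proof}[Proof of Theorem 1]
After a small isotopy $c$ is smooth, and by Sard's theorem we can choose the vertical direction so that $c'$ is nowhere vertical. Write $c=(c_h,c_3)\colon\R/\Z\to\C\times\R$ with $|c_h'|$ constant. Let $\zeta=c_h'/|c_h'|$ and let $r$ be the rotation number of $c_h$. The horizontal field $i\zeta$ is normal to $c$. Relative to it, $\nu$ turns about the tangent by a total angle $\pi M$ with $M\in\Z$, and $M$ determines $\nu$ up to homotopy. Below, $n=2q$ is large and constants do not depend on $n$.

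\smallskip
\emph{Step 1: the polygon.} For small $\ell>0$, each parameter $t$ is followed by a first parameter at which $c_h$ has distance $\ell$ from $c_h(t)$. It depends continuously on $(t,\ell)$, and the increment is $(1+o(1))\ell/|c_h'|$. By the intermediate value theorem there are $\ell$ and $0=t_0<t_2<\dots<t_{2q}=1$, with increments $(1+o(1))/q$, such that
\[
c_h(t_{2k})-c_h(t_{2k-2})=\ell\,e^{i\phi_k},\qquad\phi_{k+1}-\phi_k=O(1/n),\qquad\phi_{q+1}=\phi_1+2\pi r .
\]
Let $t_{2k-1}$ be the midpoint of $[t_{2k-2},t_{2k}]$ and put
\[
\alpha=-\frac{\pi(M+2r)}{4q},\qquad R=\frac{2d\cos\alpha}{\ell},\qquad\varphi_{2k-1}=\phi_k+\alpha,\qquad\varphi_{2k}=\phi_k-\alpha .
\]
Then $R$ is comparable to $n$, and the edges $d\,e^{i\varphi_j}$ form a closed polygon with $x_{2k}=Rc_h(t_{2k})$. Its turning angles are $\beta_{2k-1}=-2\alpha$ and $\beta_{2k}=\phi_{k+1}-\phi_k+2\alpha$. Hence
\[
\beta_j=O(1/n),\qquad\sum\sigma_j\beta_j=2\pi r+4q\alpha=-\pi M .
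\]

\emph{Step 2: the heights.} Let $z_j$ be the integer part of $Rc_3(t_j)/2\pi$. Then $z_n=z_0$ and $|z_j-z_{j-1}|\le m_*$ for a fixed integer $m_*$. Put
\[
m_j=m_*+|M|+1+\sigma_j(z_j-z_{j-1}),
\]
and add $M$ to $m_n$. The $m_j$ are positive and bounded, and $\sum\sigma_jm_j=M$. Since $K<\pi$, \eqref{theta} holds with all $\theta_j>0$. The points $x_{2k}$ are not collinear, because a closed regular curve does not lie in a line. So the $w_j$ span $\R^4$, and we have a nondegenerate polygonal strip.

Let its centerline $\Gamma$ start at $Rc(0)$. Parametrize it as a regular $C^1$ curve on $\R/\Z$ so that $[t_{j-1},t_j]$ corresponds to the $j$-th turn and segment. The height gained up to $t_j$ is $2\sum_{k\le j}\sigma_k\theta_k=2\pi(z_j-z_0)+O(1)$, and all pieces have bounded length. Therefore
\begin{equation}\label{close}
|\Gamma-Rc|\le C .
\end{equation}
In particular $\Gamma/R$ is $\eta$-close to $c$ for large $n$.

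\smallskip
\emph{Step 3: the knot type.} We claim that $\Gamma_a=(1-a)\Gamma+aRc$ is an embedding for $0\le a\le1$. By \eqref{TN}, the horizontal part of $\Gamma'(t)$ either vanishes or makes an angle of at most $K/2+o(1)<50^\circ$ with $\zeta(t)$. Fix $l_0>0$ so that $\zeta$ varies by less than $30^\circ$ on each interval $I$ of length $l_0$, and let $\zeta_0$ be a value of $\zeta$ on $I$. On $I$ we have $\ip{\Gamma'}{\zeta_0}\ge0$ and $\ip{c'}{\zeta_0}>0$. So $\Gamma_a$ is regular and injective on $I$ if $a>0$. This also holds for $a=0$, since $\ip\Gamma{\zeta_0}$ is locally constant only on the segments. For parameters at distance at least $l_0$, \eqref{close} gives
\[
|\Gamma_a(t)-\Gamma_a(\tilde t)|\ge R\,|c(t)-c(\tilde t)|-2C>0
\]
when $n$ is large. This proves the claim. Moreover $\Gamma_a'$ is vertical or has a positive $\zeta$-component, so it is never parallel to $i\zeta$. Hence the bands $(\Gamma,\R i\zeta)$ and $(Rc,\R i\zeta)$ are isotopic.

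\smallskip
\emph{Step 4: the twist.} Define a horizontal unit normal field $V$ along $\Gamma$ as follows. On the $j$-th turn $V=ie^{i(\psi_j+t/2)}$, with $t$ as in \eqref{turn}. On the $j$-th segment $V$ rotates uniformly about $e_3$ by the angle $\beta_j-K$. This field is continuous and $\ip V{i\zeta}>0$. The linear homotopy from $V$ to $i\zeta$ has positive $V$-component, so it stays transversal to $\Gamma$.

On a turn, \eqref{TN} gives $\ip{\tilde N}V=\frac12\sn t$ and $\ip{\tilde N}{T\times V}=-\sigma\dn t$. The first quantity vanishes at both ends and the second nowhere, so the net rotation of $N$ relative to $V$ is zero. On the $j$-th segment the relative rotation about $e_3$ is $\theta_j-(\beta_j-K)=\pi m_j$, which is $\pi\sigma_jm_j$ about $T$. The total is $\pi M$. By Step 3, $(\Gamma,\R N)$ is isotopic to $(c,\nu)$.

The remaining assertions follow from Proposition \ref{poly}, since $n$ is arbitrarily large.
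\end{proof}

\section{Force--free M\"obius strips}

\begin{proof}[Proof of Theorem 2]
Consider a M\"obius strip critical for $S$ or $\bar S$, with $\mu=-1$ and $b_0=0$. Then $J$ is constant. With $y=s_1/2$, both \eqref{ELh} and \eqref{ELtw} give
\begin{equation}\label{JJ}
|s_3|=|1-y^2|,\qquad|J|^2=s_2^2+(1+y^2)^2,
\end{equation}
and for $\bar S$ also $|y|\le1$. The continuous functions $s_2$ and $s_3$ take opposite values at $0$ and $L$, so each has a zero. A zero of $s_3$ shows $|J|\ge2$. For $\bar S$, a zero of $s_2$ shows $|J|\le2$.

\smallskip
\emph{The case $|J|=2$.} Let $J=2e_3$, so that $y=\ip T{e_3}$. On a component of $\{|y|<1\}$ the sign $h=\operatorname{sign}s_3$ is constant, and Lemma \ref{ode} applies with $\rho=1$ and $\varepsilon=h$. In the parameter $t$ with $dt=|\kappa|\,ds$, \eqref{yup} and \eqref{JJ} give
\[
(dy/dt)^2=\tfrac14(1-y^2)(3+y^2).
\]
Thus $y=\pm\cn t$ with $0<t<2K$. This determines $\kappa$, $\tau$ and the components of $J$, so the component is a turn. All turns have the same length, so there are finitely many. Between them $T=\pm e_3$ is constant.

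For $\bar S$, \eqref{ELtw} shows that these intermediate pieces are segments, possibly of length zero. Continuity of the frame and closedness give \eqref{theta}, so the strip is polygonal.

For $S$ the intermediate pieces have length zero, as $\kappa\ne0$. Then $\beta_j\equiv K\pmod\pi$ for all $j$, and hence $nK\in\pi\Z$. But Schneider \cite{Sch} proved that $\omega/\pi$ is transcendental for every nonzero period $\omega$ of a Weierstrass function with algebraic invariants. Applied to $\wp=\sn^{-2}-\frac5{12}$ and $\omega=2K$, this is a contradiction.

\smallskip
\emph{The case $|J|>2$.} This concerns only $S$. Put $p_0=\sqrt{|J|^2-4}$. At a zero of $s_3$ we have $|y|=1$ and $|s_2|=p_0$, so $s_3'=-ys_2/(1+y^2)\ne0$. The zeros of $s_3$ therefore cut the closed strip into finitely many arcs. On each of them $h$ is constant, $p'=-y$ by \eqref{yup}, and $|p|=p_0$ at both ends.

If $|y|<1$ on an arc, then $p$ does not vanish there by \eqref{JJ}, so $\int y\,ds=0$. If $\pm y>1$, then $p$ is strictly monotone, so $s_2$ changes sign exactly once and $\int y\,ds=\pm2p_0$. Since
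\[
2\int_0^Ly\,ds=\ip J{\gamma(L)-\gamma(0)}=0,
\]
arcs with $y>1$ and arcs with $y<-1$ are equal in number. Hence $s_2$ changes sign an even number of times around the strip, which is impossible on a M\"obius strip.
\end{proof}

\section{Strips with small force}

On a segment the density $Q$ is infinite. Nevertheless, polygonal strips are limits of elastic strips.

\begin{proposition}\label{pert}
Let a nondegenerate polygonal strip be given. For all small $\delta>0$ there is a closed elastic strip with $\mu=-1$, $b_0=O(\delta^2)$ and $|\lambda|\le1+O(\delta^2)$ which is analytic except at finitely many switching points. As $\delta\to0$, the number of these points tends to infinity and the length tends to that of the polygonal strip. Centerline and frame, parametrized proportionally to arclength, converge uniformly to those of the polygonal strip.
\end{proposition}

We first set up a shooting problem. Let $L$ be the length of the polygonal strip, and place it so that it starts at $0$ with $T(0)=e_3$ and $N(0)=\tilde N(0)=1\in\C$. For $(g,f)\in\R\times\R^3$ near $(1,0)$ put
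\begin{equation}\label{b01}
b_0=\delta^2f,\qquad b_1=2\sqrt{1+2\delta^2f_3}\;e_3-\delta\sqrt g\,N(0).
\end{equation}
We solve \eqref{frenet}, \eqref{sys} with the same initial point and frame, starting with $\varepsilon=1$. Initially $s_3=u=0$ and $p=-\delta\sqrt g$, so Lemma \ref{ode} applies. Directly from $J=b_1+\gamma\times b_0$ we get, as long as $|\gamma|\le2L$,
\begin{equation}\label{Dexp}
D=\delta^2\big(g+8f_3-8\ip fT+4\ip{e_3}{\gamma\times f}\big)+O(\delta^3).
\end{equation}
Fix a closed ball $U$ about $(1,0)$ so small that the bracket lies in $[\frac12,2]$ for all $(g,f)\in U$, $|\gamma|\le2L$ and $|T|=1$. All estimates below are uniform on $U$. For small $\delta$ and up to arclength $2L$, wherever $\varepsilon$ is reversed,
\begin{equation}\label{Dbd}
\delta^2/3\le D\le3\delta^2 .
\end{equation}
At a zero of $u$ we have $|y|=\rho$ and $\tau=y/2$, and $|p|=\sqrt D$ by \eqref{D}. Since $a_2=O(\delta^2)$, \eqref{yup} and \eqref{Dbd} show that
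\begin{equation}\label{simple}
u'\ne0\quad\text{and}\quad\operatorname{sign}u'=\operatorname{sign}(yp)\qquad\text{at every zero of }u .
\end{equation}
An arc between consecutive zeros of $u$ is called \emph{long} if $u<0$ on it and \emph{short} if $u>0$. The solution starts with a long arc. If $\varepsilon$ is kept, long and short arcs alternate. If $\varepsilon$ is reversed at the end of a short arc, then $p$ and $u'$ change sign, and another short arc follows.

Choose integers $k_j=\theta_j/\delta+O(1)$ with $k_j\equiv m_j\pmod 2$. Let $\gamma_{\delta,g,f}$ be the solution which consists, for $j=1,\dots,n$, of one long arc followed by $k_j$ short arcs. Thus $\varepsilon$ is reversed $k_j-1$ times in the $j$-th chain of short arcs, and nowhere else. For $x\in\C$ and $\sigma=\pm1$ put
\[
G(x,\sigma)=g+8(1-\sigma)f_3+4\ip{e_3}{x\times f}.
\]

\begin{lemma}\label{shoot}
For small $\delta$ the strip $\gamma_{\delta,g,f}$ is defined, has length less than $2L$ and depends continuously on $(g,f)\in U$. On it $u\le O(\delta^2)$. As $\delta\to0$ it converges, with its length and frame and uniformly on $U$, to the chain of turns and segments from the proof of Proposition \ref{poly} whose angles are given recursively by
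\begin{equation}\label{rec}
\vartheta_j=\theta_j\sqrt{G(x_j(\vartheta),\sigma_j)} .
\end{equation}
Here $x_j(\vartheta)$ depends only on $\vartheta_1,\dots,\vartheta_{j-1}$.
\end{lemma}

\begin{proof}
By compactness of $U$ it suffices to consider a sequence $\delta\to0$ along which $(g,f)$ converges. We treat the pieces one after another.

\smallskip
\emph{Long arcs.} Suppose that a long arc starts with $y=\sigma\rho$, and that its initial point and frame converge to those of a turn with sign $\sigma$. On a long arc $p^2>D$ by \eqref{D}. So $p$ keeps its initial sign, which is $-\sigma$ by \eqref{simple}. Again by \eqref{simple}, the arc can end only at a point with $y=-\sigma\rho$.

By continuous dependence, the solution with fixed $\varepsilon$ converges on bounded intervals to the solution with $b_0=0$, $b_1=2e_3$. This is the curve \eqref{turn}, continued to all $t\ge0$. On it $y=\sigma\cn t$ and $p=-2\sigma\sn t\dn t$. This $p$ changes sign at $t=2K$, so the long arc ends no later than at $2K+o(1)$. Since $\cn t>-1$ for $0\le t<2K$, it ends no earlier than at $2K-o(1)$. Hence the long arc converges to the turn.

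\smallskip
\emph{Short arcs.} On a short arc, \eqref{D} and \eqref{Dbd} give $|p|\le\sqrt D=O(\delta)$ and $|s_3|=u=O(\delta^2)$. Throughout the $j$-th chain we therefore have
\[
y=\sigma_j+O(\delta^2),\qquad\tau=\tfrac12\sigma_j+O(\delta^2),\qquad p'=-\sigma_j+O(\delta^2).
\]
Also $J=2\sigma_jT+O(\delta)$ and $J=2e_3+O(\delta)$, so $T=\sigma_je_3+O(\delta)$. The bounds on $p$ and $p'$ force each short arc to end. By \eqref{simple}, $\sigma_jp$ equals $\sqrt D$ at its start and $-\sqrt D$ at its end. Its length is thus
\[
\big(\sqrt{D_{\rm start}}+\sqrt{D_{\rm end}}\,\big)\big(1+O(\delta^2)\big).
\]
In particular the chain has length at most $2\sqrt3\,\theta_j+o(1)$. The length used so far is then at most $\sqrt3L+o(1)<2L$, which justifies the use of \eqref{Dbd} at every stage.

Along the chain the horizontal position changes by $O(\delta)$. Hence $D=\delta^2(G(x_j(\vartheta),\sigma_j)+o(1))$ by \eqref{Dexp}, and the length of the chain tends to $2\vartheta_j$. The vertical part of $N$ is $O(\delta)$, and the horizontal part of $N'=-\kappa T+\tau B$ is $\frac12e_3\times N+O(\delta)$. So the chain converges, with its frame, to the segment with data $(\sigma_j,\vartheta_j)$. Across the chain $\varepsilon$ is multiplied by $(-1)^{k_j-1}=(-1)^{m_j-1}$, as is the sign in $N=\pm\tilde N$ on the polygonal strip. The next long arc therefore has the required limiting initial data.

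\smallskip
For fixed $\delta$ there are finitely many arcs, and by \eqref{simple} their end points depend continuously on $(g,f)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pert}]
Closing a strip imposes six conditions, and we have four parameters. We solve four conditions by a degree argument and deduce the other two from the conservation laws. A star denotes values at the end of $\gamma_{\delta,g,f}$, and $\tilde N=\varepsilon N$.

\smallskip
\emph{Step 1.} By Lemma \ref{shoot}, the continuous maps
\[
\Phi_\delta\colon U\to\R^4,\qquad\Phi_\delta(g,f)=\big(\gamma_*,\ \ip{\tilde N_*}{B(0)}\big),
\]
converge uniformly to $\Phi(g,f)=\Psi(\vartheta(g,f))$, with $\Psi$ from \eqref{Psi} and $\vartheta$ from \eqref{rec}. The map $\Phi$ is smooth. At $(1,0)$ we have $G\equiv1$ and $\vartheta=\theta$, so $\Phi(1,0)=0$.

We claim that $d\Phi$ is invertible there. A variation $(\dot g,\dot f)$ changes $G(x,\sigma)$ by $\ip P{(1,x,\sigma)}$, where
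\[
P=(\dot g+8\dot f_3,\ 4\dot f\times e_3,\ -8\dot f_3)\in\R\times\C\times\R .
\]
The linear map $(\dot g,\dot f)\mapsto P$ is bijective. Since $G$ is constant at the base point, the variation of $x_j$ does not contribute to \eqref{rec}, and $\dot\vartheta_j=\frac12\theta_j\ip P{w_j}$. If $d\Phi(\dot g,\dot f)=0$, then $\sum\dot\vartheta_jw_j=0$ by \eqref{dPsi}. Taking the scalar product with $P$ gives
\[
\sum_j\theta_j\ip P{w_j}^2=0 .
\]
By nondegeneracy $P=0$, and the claim follows.

So $\Phi$ has Brouwer degree $\pm1$ on every small ball about $(1,0)$. Consequently $\Phi_\delta$ has a zero $(g_\delta,f_\delta)$ for small $\delta$, and these zeros can be chosen to tend to $(1,0)$. The corresponding strips converge to the given polygonal strip.

\smallskip
\emph{Step 2.} At such a zero $\gamma_*=\gamma(0)$, hence $J_*=J(0)=b_1$. Since $s_3=0$ at both ends, $B(0)$ and $B_*$ are orthogonal to $b_1$. Both are also orthogonal to $\tilde N_*$. The vectors $b_1$ and $\tilde N_*$ are close to $2e_3$ and $N(0)$, so they are independent. Therefore $B_*=\pm B(0)$. Writing $X(\omega)=\cos\omega\;e_3+\sin\omega\;N(0)$, we obtain
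\[
T_*=X(\omega_*),\qquad\tilde N_*=X'(\omega_*)
\]
for some $\omega_*=o(1)$. Consider
\[
\chi(\omega)=\ip{b_1}{X(\omega)}-2\sqrt{1+2\ip{b_0}{X(\omega)}} .
\]
At both ends of the strip $y=\rho$ and $p=-\sqrt D$. So at $\omega=0$ and at $\omega=\omega_*$ we have $\chi=0$ and $\chi'=p+O(\delta^2)<0$. But $\chi''=-2\cos\omega+O(\delta)$ is negative for $|\omega|\le1$, and a concave function has at most one zero with negative slope. Hence $\omega_*=0$, that is, $T_*=T(0)$ and $N_*=\pm N(0)$.

\smallskip
The strip is closed and satisfies \eqref{ELh} by Lemma \ref{ode}. Since $\lambda^2=1+u/\rho\le1+O(\delta^2)$, its curvature is bounded away from zero by \eqref{sys}. By Lemma \ref{cons} it is elastic. It solves an analytic differential equation except at its $\sum(k_j-1)$ switching points.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Theorem 1 gives a nondegenerate polygonal strip which, after a similarity, is isotopic to $(c,\nu)$ and $\eta/2$-close to $c$. Apply Proposition \ref{pert} and then the same similarity. The centerlines of the resulting elastic strips converge in $C^1$, and their normals converge uniformly, to those of an embedded strip. For small $\delta$ they are therefore embedded, isotopic to $(c,\nu)$ and $\eta$-close to $c$. The scale invariant quantity $S\cdot L$ converges by Remark \ref{scal}. The number of switching points tends to infinity, so infinitely many of these strips are pairwise non-similar.
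\end{proof}

\begin{corollary}
For every tame knot type and every integer $M$ there is an embedded closed elastic strip of this knot type with $M$ half twists. In particular, every tame knot is the centerline of an elastic M\"obius strip, up to isotopy.
\end{corollary}

\begin{remark}
On the short arcs $|\lambda|$ is slightly larger than $1$, so $Q$ and $\bar Q$ differ there. We do not know whether every isotopy class contains an elastic strip with $|\lambda|\le1$ everywhere. Such a strip would be critical for both functionals at once.
\end{remark}

\end{document}
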